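\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sM}{\sqrt M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\sE}{\mathsf E}
\newcommand{\sD}{\mathsf D}
\newcommand{\bu}{\bar u}
\newcommand{\bn}{\bar n}
\newcommand{\br}{\bar\rho}
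\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The small Deborah number limit for large data]{The small Deborah number limit for compressible fluid-particle flows with large and ill-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the light-particle limit from the Vlasov-Fokker-Planck/compressible Navier-Stokes system to the Navier-Stokes-Smoluchowski system in $\R^3$. The data are in $H^2$ and are neither small nor well-prepared. For $\gamma>3/2$ we prove that, whenever the limiting strong solution is global, so is the kinetic-fluid solution for small Deborah number $\e^2$, and the convergence is uniform in time. For $1<\gamma\le 3/2$ the same holds under a time-uniform $L^3$ bound on the limiting density, which is also necessary for uniform estimates. Up to explicit initial layers, the error is $O(\e)$ for the distribution function. For $H^3$ data it is $O(\e^2)$ for the macroscopic fields, after a shift of their initial values. Both rates are sharp. This extends the small-data, well-prepared, first-order result of Fang, Qi and Wen [arXiv:2602.14412].
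\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model}
Consider light Brownian particles that exchange momentum with a viscous gas through Stokes drag. If the Deborah number and the ratio of the particle density to the fluid density both equal $\e^2$, the scaling of \cite{GJV,CG,FQW} gives the Vlasov-Fokker-Planck/compressible Navier-Stokes (VFP-CNS) system
\begin{equation}\label{VFP}
\left\{\begin{aligned}
&\p_t f^\e+\tfrac1\e v\cdot\n_x f^\e=\tfrac1{\e^2}\dv_v\big[\n_v f^\e+(v-\e u^\e)f^\e\big],\\
&\p_t(\rho^\e u^\e)+\dv(\rho^\e u^\e\otimes u^\e)+\n P(\rho^\e)+Lu^\e=\tfrac1\e\textstyle\int_{\R^3}(v-\e u^\e)f^\e\,dv,\\
&\p_t\rho^\e+\dv(\rho^\e u^\e)=0 .
\end{aligned}\right.
\end{equation}
Here $x,v\in\R^3$ and $0<\e\le1$. The pressure is $P(\rho)=A\rho^\gamma$ with $A>0$, $\gamma>1$, and $Lu=-\mu\Delta u-(\mu+\lambda)\n\dv u$ with $\mu>0$, $\mu+\lambda>0$. The far-field value of $(f^\e,u^\e,\rho^\e)$ is $(M,0,1)$, where $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. As $\e\to0$ one expects the limit $(n_0M,u_0,\rho_0)$, governed by the Navier-Stokes-Smoluchowski (NSS) system
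\begin{equation}\label{NSS}
\left\{\begin{aligned}
&\p_t n_0+\dv(n_0u_0)=\Delta n_0,\\
&\p_t(\rho_0u_0)+\dv(\rho_0u_0\otimes u_0)+\n P(\rho_0)+Lu_0+\n n_0=0,\\
&\p_t\rho_0+\dv(\rho_0u_0)=0 .
\end{aligned}\right.
\end{equation}

\subsection{Previous results and our contributions}\

\textit{Previous results on well-posedness and large-time behavior:}
For fixed $\e$, Mellet-Vasseur \cite{MV07} constructed weak solutions in bounded domains. Global strong solutions near equilibrium are due to Li-Mu-Wang \cite{LMW} and, in critical spaces, to Li-Shou \cite{LS}. For \eqref{NSS}, see \cite{HDW} for local solutions and \cite{DHL} for small global ones. For the Navier-Stokes equations without particles, He-Huang-Wang \cite{HHW} proved that a large global solution decays and is stable. They assume that the density stays bounded in $C^\alpha$, that the data lie in some $L^p$ with $p<2$, and that $2\mu>\lambda$.

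\smallskip
\textit{Previous results on the hydrodynamic limit:}
The light-particle limit goes back to Goudon-Jabin-Vasseur \cite{GJV}. Compressible limits were derived in \cite{CG} and studied for weak solutions in \cite{MV08,Ba}. Fang-Qi-Wen obtained pointwise convergence for incompressible fluids \cite{FQWi} and then for \eqref{VFP} \cite{FQW}. The latter paper is our starting point. It gives a time-uniform pointwise error $O(\e)$ when the limiting data are small in $H^6$ and the kinetic data equal the first-order Hilbert expansion plus $\e$ times a small $H^4_{x,v}$ remainder.

Two recent papers treat incompressible fluids in two dimensions, where the limiting fluid equation decouples and is globally well-posed. Choi-Jung \cite{CJ} proved, on bounded time intervals and for well-prepared data, the rate $\e$, and the rate $\e^2$ for the macroscopic fields in negative Sobolev norms. Li-Wen \cite{LW} proved the global rate $\e$ for large data, allowing an ill-prepared microscopic part.

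\smallskip
\textit{Mathematical challenges and our contributions:}
We remove the smallness and the preparation assumed in \cite{FQW}, lower the regularity to $H^2_xL^2_v$, and determine the exact rates.
\begin{itemize}
\item We use no Hilbert expansion. Instead we show that certain corrected moments of the kinetic solution solve \eqref{NSS} up to $O(\e^2)$, even inside the initial layer. The moment identity behind this also underlies \cite{CJ}. Similar effective unknowns are used for hyperbolic relaxation \cite{CD,CPS}, and the resulting shift of the data is the ``initial slip'' of the theory of Brownian motion \cite{Ti}.
\item As in \cite{HHW}, we follow the limiting solution until it is small and then use a small-data estimate. The main difficulty is to show that a global solution does become small when no bound on its density is known. We compare it with an auxiliary flow whose pressure is truncated at a level that tends to infinity in unit time. The ingredients are the effective flux and the material derivative estimate of Hoff \cite{Ho}, renormalization and pressure estimates \cite{Li}, a relative energy in the spirit of \cite{FJN}, and a feedback term like those used in data assimilation \cite{AOT}.
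\item Particle inertia changes the sound speed by $O(\e^2)$, so very long waves eventually lose their phase. This rules out a time-uniform rate in $L^2$. We therefore measure errors in $\dot H^1\cap\dot H^k$, which controls the maximum norm when $k>3/2$.
\end{itemize}

\subsection{Notations}\

(i) The symbols $\n,\dv,\Delta$ act in $x$, and $\Lambda=(1-\Delta)^{1/2}$. We write $\|\cdot\|_r$ and $\la\cdot,\cdot\ra_r$ for the norm and inner product of $H^r_x$ or $H^r_xL^2_v$, and call both spaces $H^r$. We set
\[
[f]_r=\|\n f\|_{r-1},\qquad \sigma=\tfrac74,\qquad \kappa=P'(1),\qquad \nu=2\mu+\lambda .
\]
Implicit constants never depend on $\e$.

(ii) Let $\cA=\n_v+\frac v2$, $\cA^*=-\n_v+\frac v2$ and $\cL=\cA^*\cdot\cA$. The operator $\cL$ has spectrum $\{0,1,2,\dots\}$ on $L^2_v$, with Hermite eigenfunctions. Let $\mathbf P_0$ be the projection onto its kernel $\R\sM$, and $g^\perp=g-\mathbf P_0g$. Then $\|g^\perp\|_{L^2_v}\le\|\cA g\|_{L^2_v}$.

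(iii) For \eqref{VFP} we write $f=M+\sM g$ and $\rho=1+h$, often omitting the index $\e$, and define
\[
a=\int g\sM\,dv,\qquad b=\int vg\sM\,dv,\qquad \Gamma=\int(v\otimes v-I)g\sM\,dv,\qquad n=1+a,
\]
\[
U=(g,u,h),\qquad V=(a,u,h),\qquad Y=\e^{-1}\cA g-u\sM,\qquad J=\e^{-1}b-nu .
\]
For \eqref{NSS} we write $n=1+m$ and $V=(m,u,h)$. To treat both systems at once, we also put $g=m$, $U=V$, $Y=\n m$ and $J=-\n m$ in this case.

(iv) For both systems, the energy and dissipation functionals are
\[
E_r=\|g\|_r^2+\|u\|_r^2+\kappa\|h\|_r^2,\qquad D_r=\|Y\|_r^2+\|\n u\|_r^2+[g]_r^2+[h]_r^2,
\]
\[
\cN_s(U;T)=\sup_{0\le t<T}\big(E_s+\|1/\rho\|_{L^\infty}\big)+\int_0^TD_s\,dt .
\]
An \emph{$H^s$ solution} has $U$ continuous in time with values in $H^s$, $\rho>0$, and $D_s$ locally integrable.

\subsection{Main results}
Let $s\ge2$, and let $V_0^{in}=(m_0^{in},u_0^{in},h_0^{in})\in H^s$ satisfy $n_0^{in}\ge0$ and $\inf\rho_0^{in}>0$. Denote by $V_0$ the $H^s$ solution of \eqref{NSS} with these data, and by $T^*\in(0,\infty]$ its lifespan. When $T^*=\infty$ we consider the condition
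\begin{equation}\label{H}
\gamma>\tfrac32\qquad\text{or}\qquad \sup_{t\ge0}\|\rho_0(t)-1\|_{L^3}<\infty .\tag{H}
\end{equation}

\begin{proposition}\label{relax}
If $T^*=\infty$ and \eqref{H} holds, then $\|V_0(t)\|_2\to0$ as $t\to\infty$, and $\cN_s(V_0;\infty)<\infty$.
\end{proposition}

For kinetic data $U^{\e,in}$, the initial layer and the initial slip are
\[
g_L^\e(t)=e^{-t\cL/\e^2}(g^{\e,in})^\perp,\qquad W^\e=\big(-\dv b^{\e,in},\ b^{\e,in}/\rho^{\e,in},\ 0\big).
\]
Note that $\|g^\e_L(t)\|_s\le e^{-t/\e^2}\|g^{\e,in}\|_s$.

\begin{theorem}\label{main}
Assume that
\[
\sup_\e\|U^{\e,in}\|_s<\infty,\qquad d_\e:=\|V^{\e,in}-V_0^{in}\|_{s-1}\to0\quad(\e\to0).
\]
If $T^*=\infty$ and \eqref{H} holds, let $T\in(0,\infty]$. Otherwise let $T\in(0,T^*)$. Then there are $\e_0,C>0$ such that the following holds for $0<\e\le\e_0$.

\textup{(i)} System \eqref{VFP} has a unique $H^s$ solution on $[0,T)$, and $\cN_s(U^\e;T)\le C$.

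\textup{(ii)} For $0\le t<T$,
\begin{equation}\label{rate1}
[g^\e-m_0\sM-g_L^\e]_{s-1}+[u^\e-u_0]_{s-1}+[\rho^\e-\rho_0]_{s-1}\le C(\e+d_\e).
\end{equation}
These three differences also tend to zero in $L^\infty(0,T;L^2)$.

\textup{(iii)} If $s\ge3$, the $H^{s-1}$ solution $V_*^\e$ of \eqref{NSS} with data $V^{\e,in}+\e W^\e$ exists on $[0,T)$, and there
\begin{align}
\big[V^\e-V^\e_*+\e e^{-t/\e^2}W^\e\big]_{s-2}&\le C\e^2,\label{rate2}\\
[V^\e-V_0]_{s-2}&\le C\big(\e^2+\e\|b^{\e,in}\|_{s-1}+d_\e\big).\label{rate3}
\end{align}

Conversely, if \textup{(i)} holds with $T=\infty$ along some sequence $\e\to0$, then $T^*=\infty$ and \eqref{H} holds.
\end{theorem}

\begin{corollary}\label{point}
If in addition $s=4$ and $g^{\e,in}$ is bounded in $H^4_{x,v}$, then on $[0,T)\times\R^3\times\R^3$
\begin{gather*}
|f^\e-n_0M-\sM g_L^\e|\ls(\e+d_\e)\sM,\\
|n^\e-n_0|+|u^\e-u_0|+|\rho^\e-\rho_0|\ls\e^2+\e\|b^{\e,in}\|_3+d_\e .
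\end{gather*}
\end{corollary}

The rates cannot be improved, and the homogeneous norms cannot be replaced by full Sobolev norms.

\begin{proposition}\label{sharp}
\textup{(a)} Let $s\ge3$, and let the data be independent of $\e$, with $d_\e=0$. There is $c>0$ such that, for small $\e$:
\begin{itemize}
\item if $b^{in}\ne0$, then $\sup_{t<T}[V^\e-V_0]_1\ge c\e$;
\item if $f^{in}=n_0^{in}M$ and $n_0^{in}u_0^{in}\ne\n n_0^{in}$, then $\sup_{t<T}[V^\e-V_0]_1\ge c\e^2$ and $\sup_{t<T}[g^\e-m_0\sM]_1\ge c\e$.
\end{itemize}

\textup{(b)} There is $c>0$ with the following property. For every small $\alpha>0$ and every $\e\in(0,1]$, there is $\psi\in C_c^\infty$ with $\|\psi\|_6\le2\alpha$ such that the global solutions with data $f^{in}=M$, $n_0^{in}=1$, $u^{in}=0$, $\rho^{in}=1+\psi$ satisfy
\[
\sup_{t\ge0}\|V^\e-V_0\|_{L^2}\ge c\alpha .
\]
\end{proposition}

\begin{remark}
If $\|V_0^{in}\|_\sigma$ is small, then $T^*=\infty$ and \eqref{H} holds for every $\gamma>1$, by Lemma \ref{energy}. This covers the data of \cite{FQW}, for which $g_L^\e$, $b^{\e,in}$ and $d_\e$ are $O(\e)$. Corollary \ref{point} thus contains their pointwise estimate, and improves it to $O(\e^2)$ for $(n^\e,u^\e,\rho^\e)$ when the macroscopic data agree.

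Proposition \ref{sharp}\textup{(b)} shows that the undifferentiated $L^2$ part of the energy estimate in \cite[Theorem 1.1]{FQW} cannot hold with a constant independent of $\e$ and of the data. (In the estimate of the term $B_{1212}$ there, an $\dot H^{-1}$ norm is bounded by an $L^2$ norm.)
\end{remark}

\begin{remark}
We do not claim that $T^*=\infty$ for all data. For $\gamma\le3/2$ we do not know whether \eqref{H} follows from $T^*=\infty$.
\end{remark}

Section \ref{sec2} derives the moment identities. Section \ref{sec3} contains the energy, stability and remainder estimates. Section \ref{sec4} proves Theorem \ref{main}, Corollary \ref{point} and Proposition \ref{sharp}. Proposition \ref{relax} is proved in Appendix \ref{app}.

\section{Formal analysis}\label{sec2}
The identities in this section are exact and will be used later. The orders of magnitude are justified in Lemma \ref{rem}.

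\textbf{Step 1:} With $\theta=1/\rho$, system \eqref{VFP} becomes
\begin{equation}\label{K}
\left\{\begin{aligned}
&\p_tg+\e^{-1}v\cdot\n g+\e^{-1}\cA^*\cdot(Y-ug)=0,\\
&\p_tu+u\cdot\n u+\theta(Lu+\n P(\rho))=\theta J,\\
&\p_th+\dv(\rho u)=0,
\end{aligned}\right.
\end{equation}
where $J=\int(Y-ug)\sM\,dv$. The last two equations also hold for \eqref{NSS}.

\textbf{Step 2:} Put $e_{ij}=(v_iv_j-\delta_{ij})\sM=\cA_j^*(v_i\sM)$. Then $\Gamma_{ij}=\e\int Y_jv_i\sM\,dv$. Testing the kinetic equation with $\sM$, $v\sM$ and $e_{ij}$ gives
\begin{gather}
\e\p_ta+\dv b=0,\qquad \e\p_tb+\n a+\dv\Gamma=-J,\label{ab}\\
\e^2\p_t\Gamma_{ij}+2\Gamma_{ij}=\e\Big(u_ib_j+u_jb_i-\int e_{ij}\,v\cdot\n g^\perp dv\Big).\label{Gam}
\end{gather}

\textbf{Step 3:} Eliminating $J$, we find
\begin{gather}
\p_t(a-\e\dv b)+\dv(nu)-\Delta a=\dv\dv\Gamma,\label{eff}\\
\p_t(\rho u+\e b)+\dv(\rho u\otimes u)+\n(P(\rho)+a)+Lu=-\dv\Gamma.\label{mom}
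\end{gather}
In a time-integrated sense, $\e b$ and $\Gamma$ are $O(\e^2)$. So $(a-\e\dv b,\,u+\e\theta b,\,h)$ solves \eqref{NSS} to second order. Its initial value is $V^{\e,in}+\e W^\e$.

\section{Energy estimate}\label{sec3}

\subsection{Local solutions and calculus inequalities}
Let $s\ge2$. For $H^s$ data with $\inf\rho^{in}>0$, both \eqref{VFP} (with $\e$ fixed) and \eqref{NSS} have a unique maximal $H^s$ solution. It continues as long as $E_s+\|1/\rho\|_{L^\infty}$ stays bounded. This is the usual iteration on the linearized equations, with bounds in $H^s$ and contraction in a lower norm; see \cite{MN,LMW,HDW}.

We use the standard composition estimates \cite[Chapter 2]{BCD}. If $\Phi$ is smooth, $\Phi(0)=0$ and $r\ge1$, then $\|\Phi(h)\|_r\ls\|h\|_r$ and $[\Phi(h)]_r\ls[h]_r$, with constants depending on the range of $h$. In the next lemma one factor may be $L^2_v$-valued.

\begin{lemma}\label{calc}
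For $r\ge\sigma$,
\begin{gather}
\|fg\|_r\ls[f]_\sigma\|g\|_r+[g]_\sigma[f]_r,\qquad \|f\n g\|_{r-1}\ls[f]_\sigma[g]_r+[g]_\sigma[f]_r,\label{c1}\\
|\la u\cdot\n f,f\ra_r|\ls\big(\|\n u\|_\sigma[f]_r+[f]_\sigma\|\n u\|_r\big)\|f\|_r.\label{c2}
\end{gather}
For $s\ge2$, $0\le j\le s$ and $1\le k\le s$,
\begin{gather}
\|fg\|_j\ls[f]_s\|g\|_j,\qquad\|fg\|_{k-1}\ls[f]_k\|g\|_{s-1},\qquad\|fg\|_k\ls[f]_k\|g\|_s,\label{c3}\\
[fg]_k\ls[f]_s[g]_k,\qquad|\la\n(u\cdot\n f),\n f\ra_{k-1}|\ls\|\n u\|_s[f]_k^2.\label{c4}
\end{gather}
Finally, if $\inf\theta>0$, then
\begin{equation}\label{c5}
\la\theta Lu,-\Delta u\ra_{r-1}\ge\mu\inf\theta\,\|\n^2u\|_{r-1}^2-CB\|\n^2u\|_{r-1}.
\end{equation}
Here one may take $B=[\theta]_\sigma\|\n u\|_{r-1/8}+[\theta]_r\|\n u\|_\sigma$ if $r\ge\sigma$, and $B=[\theta]_s\|\n u\|_{r-1/8}$ if $1\le r\le s$.
\end{lemma}

\begin{proof}
By Cauchy-Schwarz, $\|\la\xi\ra^{1/8}\hat f\|_{L^1}\ls[f]_\sigma$. Let $\zeta$ and $\eta$ be the frequencies of the first and second factor.

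If $|\zeta|\le\la\eta\ra/2$, then $\la\zeta+\eta\ra\sim\la\eta\ra$ and $|\la\zeta+\eta\ra^r-\la\eta\ra^r|\ls|\zeta|\la\eta\ra^{r-1}$. In this region we apply Young's inequality with the first factor in $L^1$. Otherwise $\la\zeta+\eta\ra+\la\eta\ra\ls|\zeta|$, and we put the second factor in $L^1$. This proves \eqref{c1} and the commutator bounds needed in \eqref{c2} and \eqref{c4}. It also gives $\|[\Lambda^{r-1},\theta]Lu\|_0\ls B$. For the bounds involving $s$, one uses $\la\zeta\ra^k\ls\la\zeta\ra^{s'}\la\eta\ra^{k-s'}$ in the second region, with $s'=s$ or $s+1$.

The remaining term in \eqref{c2} is bounded by $\|\dv u\|_{L^3\cap L^\infty}\|\Lambda^rf\|_{L^6+L^2}\|f\|_r$, and $\|\Lambda^rf\|_{L^6+L^2}\ls[f]_r$.

For \eqref{c3}, split $f$ at frequency $1$. The low part and all its derivatives are bounded by $C[f]_1$ in $L^\infty$. For the high part use the Sobolev product laws. The first bound in \eqref{c4} follows from \eqref{c3}.

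For \eqref{c5}, set $w=\Lambda^{r-1}u$, write $\Delta w=\n\dv w-\operatorname{curl}\operatorname{curl}w$, and integrate by parts:
\[
\int\theta\,\n\dv w\cdot\Delta w\ge-C\|\n\theta\|_{L^4}\|\n w\|_{L^4}\|\n^2w\|_0 .
\]
Since $H^{3/4}\subset L^4$, the claim follows.
\end{proof}

\subsection{Uniform estimates}

\begin{lemma}\label{energy}
Let $U$ be an $H^s$ solution of \eqref{VFP} or \eqref{NSS}, with $s\ge2$, and let $r\in\{\sigma,2,s\}$.

\textup{(i)} We have $\frac d{dt}\|g\|_\sigma^2+\|Y\|_\sigma^2\ls\|u\|_\sigma^2(1+\|g\|_\sigma^2)$. As long as $E_\sigma+\|1/\rho\|_{L^\infty}\le R$,
\[
\tfrac d{dt}E_r+c_RD_r\le C_R(1+D_\sigma)E_r .
\]

\textup{(ii)} There is $\delta_0>0$, independent of $\e\in(0,1]$, with the following property. If $E_\sigma(t_0)\le\delta_0$, then the solution is global, $\rho\ge\frac12$ for $t\ge t_0$, and
\[
\sup_{t\ge t_0}E_r+\int_{t_0}^\infty D_r\,dt\ls E_r(t_0).
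\]
\end{lemma}

\begin{proof}
For both systems,
\begin{equation}\label{gid}
\tfrac12\tfrac d{dt}\|g\|_r^2+\|Y\|_r^2=\la ug,Y\ra_r-\la J,u\ra_r,\qquad\|J\|_r\le\|Y\|_r+\|ug\|_r .
\end{equation}
With \eqref{c1}, this gives the first claim of (i). Write $\p_th+\dv u=F_h:=-\dv(hu)$. By \eqref{c1} and \eqref{c2},
\begin{equation}\label{Fh}
|\la F_h,h\ra_r|\ls\big(\|\n u\|_\sigma[h]_r+[h]_\sigma\|\n u\|_r\big)\|h\|_r .
\end{equation}
Under the hypothesis of (i), Lemma \ref{calc} gives $\|ug\|_r\ls E_r^{1/2}$ and
\[
|\la u\cdot\n u+\theta\n P-\theta J,u\ra_r|+|\la\theta Lu,u\ra_{r-1}|\ls D_r^{1/2}E_r^{1/2}+(1+D_\sigma^{1/2})E_r .
\]
The rest of the viscous term is $\la\theta Lu,-\Delta u\ra_{r-1}$. For it we use \eqref{c5} and $\|\n u\|_{r-1/8}\le\eta\|\n u\|_r+C_\eta\|u\|_r$. Since $[g]_r^2+[h]_r^2\ls E_r$, Young's inequality proves (i).

For (ii), suppose that $E_\sigma$ is small and write $\p_tu+Lu+\kappa\n h-J=F$, where
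\[
F=-u\cdot\n u-(\theta-1)(Lu-J)-(\theta P'(\rho)-\kappa)\n h .
\]
Put $Q_r=E_\sigma^{1/2}D_r^{1/2}+D_\sigma^{1/2}E_r^{1/2}$. By \eqref{c1} and \eqref{Fh},
\[
\|ug\|_r+\|F\|_{r-1}+\|F_h\|_{r-1}\ls Q_r,\qquad\|F\|_0\ls D_\sigma,\qquad|\la F_h,h\ra_r|\ls Q_rD_r^{1/2}.
\]
Also $|\la F,u\ra_r|\ls\|F\|_0\|u\|_0+\|F\|_{r-1}\|\n u\|_r$. The term $\la J,u\ra_r$ cancels against \eqref{gid}, so
\begin{equation}\label{s1}
\tfrac d{dt}E_r+c\big(\|Y\|_r^2+\|\n u\|_r^2\big)\ls Q_rD_r^{1/2}.
\end{equation}

The missing dissipation comes from the usual cross terms \cite{MN,CDM}. Let $I=\la\n h,u\ra_{r-1}+\e\la\n a,b\ra_{r-1}$. The definition of $Y$ gives
\begin{equation}\label{perp}
[b]_r+[\Gamma]_r\ls[g^\perp]_r\ls\e\big(\|Y\|_r+\|\n u\|_r\big).
\end{equation}
Hence, by \eqref{ab} and the equations for $u$ and $h$,
\begin{equation}\label{s2}
\tfrac d{dt}I+c\big([h]_r^2+[g]_r^2\big)\ls\|Y\|_r^2+\|\n u\|_r^2+Q_r^2 .
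\end{equation}
For \eqref{NSS} the second term of $I$ is omitted, since $[m]_r\le\|Y\|_r$.

Add a small multiple of \eqref{s2} to \eqref{s1}. We obtain a functional $\tilde E_r\sim E_r$ with $\frac d{dt}\tilde E_r+cD_r\ls D_\sigma E_r$, as long as $E_\sigma$ is small. For $r=\sigma$ this closes by continuity. The other values of $r$ follow from Gronwall's lemma.
\end{proof}

\subsection{Stability of the limiting system}
For $\tilde V=(\tilde m,\tilde u,\tilde h)$, with $\tilde\rho=1+\tilde h$ and $\tilde\theta=1/\tilde\rho$, define the remainders
\begin{align*}
r_1&=\p_t\tilde m+\dv((1+\tilde m)\tilde u)-\Delta\tilde m,\\
r_2&=\p_t\tilde u+\tilde u\cdot\n\tilde u+\tilde\theta(L\tilde u+\n P(\tilde\rho)+\n\tilde m),\qquad r_3=\p_t\tilde h+\dv(\tilde\rho\tilde u).
\end{align*}
With time norms taken over $(0,T)$, put
\[
\mathfrak r_k=\|(r_1,r_2)\|_{L^2H^{k-1}+L^1H^k}+\|r_3\|_{L^2H^k}.
\]

\begin{lemma}\label{stab}
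Let $s\ge2$, $1\le k\le s-1$ and $T\le\infty$. Let $V$ solve \eqref{NSS}, and suppose that both $V$ and $\tilde V$ satisfy
\begin{equation}\label{bd}
\sup_{t<T}\big(\|V\|_s+\|1/\rho\|_{L^\infty}\big)+\int_0^T\big([V]_s^2+\|\n u\|_s^2\big)dt\le R .
\end{equation}
Then $V'=\tilde V-V$ satisfies, with $C_R$ independent of $T$,
\[
[V'(t)]_k\le C_R\big([V'(0)]_k+\mathfrak r_k\big),\qquad\|V'(t)\|_0\le C_R(1+t)\big(\|V'(0)\|_k+\mathfrak r_k\big).
\]
\end{lemma}

\begin{proof}
Let $\phi=[V]_s+[\tilde V]_s+\|\n u\|_s+\|\n\tilde u\|_s$, which is bounded in $L^2(0,T)$. Set
\[
E'=[m']_k^2+[u']_k^2+\kappa[h']_k^2,\qquad D'=\|\n^2(m',u')\|_{k-1}^2+\|\n^2h'\|_{k-2}^2 .
\]
The difference solves
\begin{align*}
\p_tm'-\Delta m'+\dv u'&=F_1+r_1,\\
\p_tu'+\tilde\theta Lu'+\n(\kappa h'+m')&=F_2+r_2,\\
\p_th'+\tilde u\cdot\n h'+\dv u'&=F_3+r_3 .
\end{align*}
Here, with $\Psi'(h)=P'(1+h)/(1+h)-\kappa$,
\begin{gather*}
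F_1=-\dv(m'\tilde u+mu'),\qquad F_3=-\tilde h\dv u'-u'\cdot\n h-h'\dv u,\\
F_2=-\tilde u\cdot\n u'-u'\cdot\n u-(\tilde\theta-\theta)(Lu+\n m)-(\tilde\theta-1)\n m'-\n\big(\Psi(\tilde h)-\Psi(h)\big).
\end{gather*}
By \eqref{c3}, \eqref{c4} and $k+1\le s$,
\[
\|(F_1,F_2,F_3-\tilde u\cdot\n h')\|_{k-1}\ls\phi\sqrt{E'},\qquad\|F_3\|_k\ls\phi\big(\sqrt{E'}+\sqrt{D'}\big).
\]

Pair the gradients of the equations with $\n(m',u',\kappa h')$ in $H^{k-1}$. The constant-coefficient coupling terms cancel. We have
\[
|\la\n F,\n u'\ra_{k-1}|\le\|F\|_{k-1}\|\n^2u'\|_{k-1},\qquad|\la\n F,\n h'\ra_{k-1}|\le\|F\|_k\|\n^2h'\|_{k-2},
\]
and $\|\n^2h'\|_{k-2}^2\ls\min(E',D')$. So the $F_i$ contribute $O(\phi\sqrt{E'D'})$.

The transport term obeys the same bound. Split $h'=h_l+h_h$ at frequency $1$. Then $\|\tilde u\cdot\n h_l\|_k+\|\tilde u\cdot\n h_h\|_0\ls\phi\sqrt{E'}$, which handles every pairing involving $h_l$. For the remaining one use \eqref{c4} and $[h_h]_k\ls\|\n^2h'\|_{k-2}$.

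For the viscous term use \eqref{c5}, with $B\le\eta\sqrt{D'}+C_\eta\phi\sqrt{E'}$ and $\eta$ small. Finally, let $I'=\la\n^2h',\n u'\ra_{k-2}$. Split $(r_1,r_2)=r^{(2)}+r^{(1)}$ into its $L^2H^{k-1}$ and $L^1H^k$ parts, and put
\[
\Xi=\phi^2E'+\|r^{(2)}\|_{k-1}^2+\|r_3\|_k^2+\|r^{(1)}\|_k\sqrt{E'}.
\]
The equations give $\frac d{dt}I'+\frac\kappa2\|\n^2h'\|_{k-2}^2\ls\|\n^2(m',u')\|_{k-1}^2+\Xi$. Hence $\frac d{dt}(E'+\eta'I')+cD'\ls\Xi$ for small $\eta'$. Gronwall's lemma gives the first estimate.

The second follows from $\|\p_tV'\|_{-1}\ls(1+\phi)[V']_k+\|(r_1,r_2,r_3)\|_0$ and $\|V'\|_0\ls\|V'\|_{-1}+[V']_1$.
\end{proof}

\subsection{Estimates of the remainders}
Let $S$ be the Fourier projection onto $|\xi|\le1/\e$. For a solution of \eqref{VFP}, set
\[
\tilde m=S(a-\e\dv b),\qquad y=\e S(\theta b),\qquad\tilde u=u+y,\qquad\tilde V=(\tilde m,\tilde u,h).
\]

\begin{lemma}\label{rem}
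Let $\cN_s(U;T)\le R$. The following holds with constants independent of $T$. The function $\tilde V$ satisfies a bound of the form \eqref{bd}, and
\begin{equation}\label{r1}
\mathfrak r_{s-1}+\sup_{t<T}\big(\|\tilde V-V\|_{s-1}+\|g^\perp-g_L^\e\|_{s-1}\big)\ls\e .
\end{equation}
If $s\ge3$, then also
\begin{equation}\label{r2}
\mathfrak r_{s-2}+\sup_{t<T}\|\tilde V-V-\e e^{-t/\e^2}W^\e\|_{s-2}\ls\e^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $i=1$ for \eqref{r1} and $i=2$ for \eqref{r2}. We use
\[
\|(1-S)f\|_{r-i}\ls\e^i[f]_r,\qquad\|Sf\|_{r+1}\ls\e^{-1}\|f\|_r .
\]
By \eqref{perp}, Lemma \ref{calc} and the formula for $\Gamma$ in terms of $Y$, the following bounds hold in $L^2(0,T)$:
\begin{gather*}
\|J\|_s+[a]_s+[nu]_s\ls1,\qquad\|\Gamma\|_s+[g^\perp]_s+[b]_s+\|\n y\|_s\ls\e,\\
[y]_s\ls\e^2,\qquad\|\tilde m-a\|_{s-i}\ls\e^i .
\end{gather*}
Also $\|\tilde m\|_s\ls\|g\|_s$, $[\tilde m]_s\ls[g]_s$ and $\|y\|_s\ls\e$ at each time. This gives \eqref{bd}.

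From \eqref{K}, \eqref{ab} and \eqref{eff},
\begin{align*}
r_1&=S\dv\dv\Gamma+\e S\Delta\dv b+\dv\big((\tilde m-a)\tilde u+ny+(1-S)(nu)\big),\\
r_2&=-S(\theta\dv\Gamma)+(1-S)\big(\theta(J+\n a)\big)+\theta\n(\tilde m-a)+\e S(b\,\p_t\theta)+\tilde u\cdot\n y+y\cdot\n u+\theta Ly,\\
r_3&=\dv(\rho y).
\end{align*}
Note that $\p_t\theta=\theta^2\dv(\rho u)$ is bounded in $L^\infty H^{s-1}$, and $\|\e S\Delta\dv b\|_{s-i-1}\ls\e^{i-1}[b]_s$. By \eqref{c3} and \eqref{c4}, every term of $r_1,r_2$ not containing $\Gamma$ is therefore $O(\e^i)$ in $L^2H^{s-i-1}$. Likewise $r_3=O(\e^2)$ in $L^2H^{s-1}$.

The two terms containing $\Gamma$ are $O(\e)$ in $L^2H^{s-2}$, so $\mathfrak r_{s-1}\ls\e$. The right-hand side of \eqref{Gam} is $O(\e^2)$ in $L^2H^{s-1}$. Hence
\[
\Gamma=e^{-2t/\e^2}\Gamma^{in}+O(\e^2)\quad\text{in }L^2H^{s-1}.
\]
The first term on the right is $O(\e^2)$ in $L^1H^s$. Thus $\mathfrak r_{s-2}\ls\e^2$.

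Next, Duhamel's formula reads
\begin{equation}\label{Duh}
(g^\perp-g_L^\e)(t)=\e\int_0^{t/\e^2}e^{-\tau\cL}(1-\mathbf P_0)\big[\cA^*\cdot u(\sM+g)-(\cA+\cA^*)\cdot\n g\big](t-\e^2\tau)\,d\tau .
\end{equation}
On $L^2_v$, the operators $e^{-\tau\cL}(1-\mathbf P_0)\cA$ and $e^{-\tau\cL}(1-\mathbf P_0)\cA^*$ have norm $O(\tau^{-1/2}e^{-\tau/2})$. So $\|g^\perp-g_L^\e\|_{s-1}\ls\e$. In particular,
\begin{equation}\label{blayer}
\|b-e^{-t/\e^2}b^{in}\|_{s-1}\ls\e .
\end{equation}
The remaining claims follow from $\tilde V-V=(-(1-S)a-\e S\dv b,\ \e S(\theta b),\ 0)$, together with \eqref{blayer} and $e^{-t/\e^2}\|\theta(t)-\theta(0)\|_{s-1}\ls te^{-t/\e^2}\le\e^2$.
\end{proof}

\section{Proof of main results}\label{sec4}

\subsection{Proof of Theorem \ref{main}}\

\textbf{Step 1: bounded intervals.} Let $T<T^*$. Fix $\eta>0$ so small that $\|h^\e-h_0\|_\sigma\le\eta$ implies $\rho^\e\ge\frac12\inf_{[0,T]\times\R^3}\rho_0$. By interpolation, $V^{\e,in}\to V_0^{in}$ in $H^\sigma$. Let $T_\e\le T$ be maximal such that $U^\e$ exists on $[0,T_\e)$ and
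\begin{equation}\label{boot}
\|(u^\e-u_0,h^\e-h_0)\|_{L^\infty(0,T_\e;H^\sigma)}+\|\n(u^\e-u_0)\|_{L^2(0,T_\e;H^\sigma)}\le\eta .
\end{equation}
The first inequality of Lemma \ref{energy}(i) bounds $E_\sigma$ and $\int D_\sigma$ on this interval. The second then gives $\cN_s(U^\e;T_\e)\le C_T$. By Lemmas \ref{stab} and \ref{rem},
\begin{equation}\label{fin}
\|V^\e-V_0\|_{s-1}+\|(g^\e)^\perp-g_L^\e\|_{s-1}\le C_T(\e+d_\e)\quad\text{on }[0,T_\e).
\end{equation}
Since $\sigma<s$, interpolation shows that the left-hand side of \eqref{boot} tends to zero. Hence, for small $\e$, $T_\e=T$ and the solution continues past $T$. This proves (i) and (ii) for finite $T$.

\textbf{Step 2: $T=\infty$.} By Proposition \ref{relax}, there is $t_0>0$ at which $V_0$ has $E_\sigma\le\delta_0/2$. Step 1 and interpolation give
\[
U^\e(t_0)\to(m_0\sM,u_0,h_0)(t_0)\quad\text{in }H^\sigma .
\]
So Lemma \ref{energy}(ii) applies to $U^\e$ for small $\e$, which proves (i). Lemmas \ref{stab} and \ref{rem} now apply on $[0,\infty)$ and give \eqref{rate1}.

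For the convergence in $L^2$, use \eqref{fin} on $[0,t_0]$. After $t_0$, both solutions are bounded in $L^2$ by $C\|V_0(t_0)\|_\sigma+o(1)$ as $\e\to0$, and $t_0$ can be taken arbitrarily large.

\textbf{Step 3: second order.} The data of $V_*^\e$ are bounded in $H^{s-1}$, and $s-1\ge2$. They differ from $V_0^{in}$ by $O(d_\e+\e\|b^{\e,in}\|_{s-1})$ in $H^{s-2}$. Lemmas \ref{energy} and \ref{stab} do not use the sign of $n$. So Steps 1 and 2 apply to $V_*^\e$, with $s-1$ in place of $s$ and with zero remainders. They give
\[
\cN_{s-1}(V^\e_*;T)\le C,\qquad[V_*^\e-V_0]_{s-2}\ls d_\e+\e\|b^{\e,in}\|_{s-1}.
\]
By \eqref{r2}, $\|\tilde V(0)-V_*^\e(0)\|_{s-2}\ls\e^2$. Lemma \ref{stab}, with $s-1$ in place of $s$ and $k=s-2$, gives $[\tilde V-V_*^\e]_{s-2}\ls\e^2$. Using \eqref{r2} again, we obtain \eqref{rate2} and then \eqref{rate3}.

\textbf{Step 4: the converse.} By \eqref{fin}, a time-uniform bound on $E_s+\|1/\rho^\e\|_{L^\infty}$ passes to $V_0$ on $[0,T^*)$. Hence $T^*=\infty$ and $\rho_0-1$ is bounded in $L^3$. \qed

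\subsection{Proof of Corollary \ref{point}}
Since $\|\cdot\|_{L^\infty}\ls[\,\cdot\,]_2$, the second estimate follows from \eqref{rate3}. It remains to show that $|g^\perp-g_L^\e|\ls\e$.

By Mehler's formula, the kernels of $e^{-\tau\cL}\cA$ and $e^{-\tau\cL}\cA^*$ are $O(\tau^{-2}e^{-c|v-v'|^2/\tau})$ for $\tau\le1$. For $\tau\ge1$ we use the spectral gap. Thus the two operators in \eqref{Duh} have norm $O(\tau^{-7/8}e^{-\tau/2})$ from $L^2_v$ to $L^4_v$, and from $L^2_v\cap L^4_v$ to $L^\infty_v$. Similarly, $e^{-\tau\cL}$ is uniformly bounded on $L^2_v\cap L^4_v$.

By Theorem \ref{main}(i), $g$, $\n g$ and $\n^2g$ are bounded in $L^\infty_xL^2_v$, and $u$ is bounded in $W^{1,\infty}$. Moreover $g^{in}$ and $\n g^{in}$ are bounded in $H^2_xH^1_v\subset L^\infty_xL^4_v$. So \eqref{Duh} and its gradient bound $g$ and $\n g$ in $L^\infty_xL^4_v$. A second use of \eqref{Duh} gives the claim. \qed

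\subsection{Proof of Proposition \ref{sharp}}
(a) Test \eqref{mom} and the momentum equation of \eqref{NSS} with $\varphi\in C_c^\infty$, and subtract. Since $\|V^\e-V_0\|_{L^6}\ls[V^\e-V_0]_1\ls\e$, we find at $t=\e^2$
\[
\e\Big|\int(b(\e^2)-b^{in})\cdot\varphi\Big|\ls[V^\e-V_0]_1(\e^2)+\int_0^{\e^2}\big(\e+\|\Gamma\|_0\big)dt .
\]
If $b^{in}\ne0$, the last integral is $O(\e^2)$, and \eqref{blayer} gives the claim.

If $f^{in}=n_0^{in}M$, then $g_L^\e=0$ and $\|\Gamma\|_0\ls\e$ by \eqref{r1}. So the last integral is $O(\e^3)$. By \eqref{ab}, $\e^2\p_tb+b=\e(nu-\n n-\dv\Gamma)$, and therefore
\[
\int b(\e^2)\cdot\varphi=\e(1-e^{-1})\int(n_0^{in}u_0^{in}-\n n_0^{in})\cdot\varphi+o(\e).
\]
Both lower bounds follow.

(b) Fix $\e$, and fix $\varphi\in C_c^\infty$ with $\|\varphi\|_0=1$. Take $\psi=\alpha\eta^{3/2}\varphi(\eta x)$, so that $\|\psi\|_6\to\alpha$ as $\eta\to0$. By Lemma \ref{energy}(ii), both solutions are global. Uniformly in $\eta$, they are bounded in $L^\infty H^2$, and $J,\Gamma$ are bounded in $L^2_{t,x}$.

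Rescale every function by $F\mapsto\eta^{-3/2}F(t/\eta,x/\eta)$. This preserves the $L^\infty_tL^2_x$ norm. It multiplies the $L^2_{t,x}$ norm by $\eta^{1/2}$ and the $L^\infty_tL^1_x$ norm by $\eta^{3/2}$. Insert $b=\e(nu+J)$ into \eqref{mom} and into the first equation of \eqref{ab}. As $\eta\to0$, the rescaled nonlinear terms, the viscous term, $J$ and $\Gamma$ all vanish in distributions. Hence every weak-$*$ limit solves
\[
\p_ta=\p_th=-\dv u,\qquad(1+\e^2)\p_tu+\n(\kappa h+a)=0,\qquad(a,u,h)(0)=(0,0,\alpha\varphi).
\]
Thus $\kappa h+a=\kappa\alpha\cos(c_\e t|\n|)\varphi$, where $c_\e^2=(1+\kappa)/(1+\e^2)$. The same argument applies to \eqref{NSS} and gives the speed $c_0\ne c_\e$.

By the Riemann-Lebesgue lemma, $\|(\cos(c_\e t|\n|)-\cos(c_0t|\n|))\varphi\|_0\to1$ as $t\to\infty$. Weak lower semicontinuity now gives $\liminf_{\eta\to0}\sup_t\|V^\e-V_0\|_0\ge\kappa\alpha/(1+\kappa)$. \qed

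\appendix
\section{Proof of Proposition \ref{relax}}\label{app}
We drop the index $0$. Constants may depend on the initial energy and on the bound in \eqref{H}, but not on time. By the strong maximum principle, $n>0$ for $t>0$, and we shift time so that this also holds at $t=0$.

Put $\Pi=(P(\rho)-P(1)-\kappa h)/(\gamma-1)$, which is comparable to $h^2$ for $\rho\le2$ and to $\rho^\gamma$ for $\rho\ge2$. Set
\[
\sE=\int\Big(\tfrac12\rho|u|^2+\Pi+n\log n-n+1\Big),\qquad\sD=\|\n u\|_0^2+\|\n\sqrt n\|_0^2 .
\]
The energy identity gives $\sE'+c\sD\le0$. Since $|\{\rho<\frac12\}|\ls1$, Sobolev's inequality gives
\begin{equation}\label{Poi}
\|\varphi\|_0^2\ls\int\min(\rho,1)|\varphi|^2+\|\n\varphi\|_0^2 .
\end{equation}

Condition \eqref{H} is used only through the following two facts. There is $q\in[4,6)$ such that
\begin{equation}\label{HH}
\|\sqrt\rho\,\varphi\|_0\ls\|\varphi\|_{L^2\cap L^q},\qquad\|\rho\|^2_{L^{3/2}(\Omega)}\ls\int_\Omega\rho^\gamma\quad\text{for }\Omega\subset\{\rho\ge2\}.
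\end{equation}
If $\gamma>3/2$, let $q/2$ be the conjugate exponent of $\min(\gamma,2)$, and use $\|\rho\|^2_{L^{3/2}(\Omega)}\le(\int_\Omega\rho^\gamma)^{4/3}$. Otherwise take $q=4$, and use $\|\rho\|_{L^{3/2}(\Omega)}^2\le\|\rho\|_{L^1(\Omega)}\|\rho\|_{L^3(\Omega)}$.

\subsection{Decay of the energy}

\begin{lemma}\label{A1}
$\sE(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We split frequencies at $T^{-1/2}$, in the spirit of \cite{Sc}. Let $H=e^{T\Delta}$ with $T\to\infty$. In this proof, ``on average'' refers to the interval $[T,2T]$. Since $\sD\in L^1(0,\infty)$, we have $T\sD\to0$ on average.

Put $y=\sqrt n-1$, so that $y^2\le n\log n-n+1\ls y^2+|y|^3$. Let $\beta(\rho)$ be smooth and nondecreasing, equal to $\rho-1$ for $\rho\le2$ and constant for $\rho\ge3$.

\emph{Low frequencies.} We have $\p_th+\dv(\rho u)=0$ and
\begin{align*}
\p_tm-\Delta m+\dv(\rho u)&=\dv((h-m)u),\\
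\p_t(\rho u)+L(\rho u)+\n(m+\kappa h)&=L(hu)-\dv(\rho u\otimes u)-(\gamma-1)\n\Pi .
\end{align*}
By \eqref{Poi} and $m=2y+y^2$, the functions $hu$, $mu$, $\rho|u|^2$ and $\Pi$ are $O(1+\sD)$ in $L^1$. Also $\|\n^jH\|_{L^1\to L^2}\ls T^{-3/4-j/2}$. The $L^2$ estimate for the linear system gives
\[
\sup_{t\le2T}\|H(m,\rho u,h)\|_0\ls\|H(m,\rho u,h)(0)\|_0+T^{-1/4}\to0 .
\]
The differences $m-2y$, $\rho u-u$ and $h-\beta$ are $O(1+\sD^{1/2})$ in $L^1$. So $\|H(y,u,\beta)\|_0^2\to0$ on average.

Moreover $\|(1-H)(y,u)\|_0^2\ls T\sD$. Hence $\|(y,u)\|_1^2\to0$ on average. By \eqref{HH} and $\int|y|^3\ls\sD^{3/4}$, the kinetic energy and the entropy tend to zero on average.

\emph{The pressure.} Let $\mathcal B=\n\int_0^Te^{\tau\Delta}d\tau$. Then $\dv\mathcal B=H-1$ and $\|\mathcal B\|_{L^2\to H^1}\ls T^{1/2}$. The operators $\n\mathcal B$ and $\mathcal B\dv$ are bounded on $L^p$, $1<p<\infty$, uniformly in $T$. Test the momentum equation with $\varphi=\mathcal B\beta$:
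\[
\int(P(\rho)-P(1))(\beta-H\beta)=-\frac d{dt}\int\rho u\cdot\varphi+\int\rho u\cdot(\p_t\varphi+u\cdot\n\varphi)-\int(Lu+\n n)\cdot\varphi .
\]
Here $\p_t\varphi=-\mathcal B\dv(\beta u)-\mathcal B((\rho\beta'-\beta)\dv u)$, and $\beta$ is bounded in $L^2\cap L^\infty$. Therefore
\[
\|\varphi\|_{L^2\cap L^\infty}\ls T^{1/2},\qquad\|\p_t\varphi+u\cdot\n\varphi\|_{L^2\cap L^q}\ls(T\sD)^{1/2}.
\]
By \eqref{HH} and $\n n=2(1+y)\n y$, the last two integrals are $O((T\sD)^{1/2})$. The time derivative has average $O(T^{-1/2})$.

Finally, $P(\rho)-P(1)$ is bounded in $L^1+L^2$ and $\|H\beta\|_{L^\infty}\ls T^{-3/4}$. So the term with $H\beta$ tends to zero on average. Since $\Pi\ls(P(\rho)-P(1))\beta$, we conclude that $\sE\to0$ on average. The lemma follows because $\sE$ is monotone.
\end{proof}

\subsection{Comparison with a truncated flow}
Write $D_t=\p_t+u\cdot\n$. Define $r\ge12$ by $\frac1r=\frac1q-\frac16$. Fix $k=\max(18,\gamma r)$ and $N=2k$.

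\begin{lemma}\label{A2}
As $t\to\infty$,
\[
\|\sqrt\rho\,D_tu\|_0+\|n-1\|_{H^1\cap W^{1,6}}+\int_{\rho>2}\rho^k\to0 .
\]
\end{lemma}

\begin{proof}
Translate a late time to $t=0$, so that $\delta=\sE(0)$ is small. We may assume $\delta>0$. We shall bound the three quantities at $t=1$ by $C\delta^{1/4}$. By Lemma \ref{A1}, this suffices.

\textbf{Step 1: truncations.} Let $\chi$ be a concave nondecreasing $C^4$ function such that
\begin{itemize}
\item $\chi(\tau)=\tau$ for $\tau\le1$;
\item $\chi(\tau)=\tau-(\tau-1)^{N+\gamma}$ for $\tau$ slightly larger than $1$;
\item $\chi$ is constant for $\tau\ge2$.
\end{itemize}
Let $K(t)=2(1-t)^{-2}$, so that $K'\ls K^{3/2}$. Set
\[
\rho_K=K\chi(\rho/K),\qquad p=P(\rho_K)-P(1),\qquad Q=P(\rho)-P(\rho_K),\qquad\br=\rho_{2K},
\]
\[
\Pi_K=\rho\int_0^\rho\frac{P(\tau)-P(\tau_K)}{\tau^2}\,d\tau,\qquad\Theta_K=\rho\int_0^\rho\frac{(\tau_K-2)_+^k}{\tau^2}\,d\tau .
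\]
Then $\min(\rho,1)\le\br\le\min(\rho,2\rho_K)$.

Both $Q$ and $\Pi_K$ vanish for $\rho\le K$. For $\tau=\rho/K\in[1,2]$ we have $Q\sim K^\gamma(\tau-1)^{N+\gamma}$ and $\Pi_K\sim(\tau-1)Q$. For $\tau\ge2$ we have $Q\sim\Pi_K\sim\rho^\gamma$. Also $0\le\p_K\rho_K\ls\min(1,(\tau-1)_+^{N+\gamma-1})$. Distinguishing whether or not $\tau-1\ge1/K$, we obtain
\begin{equation}\label{tr}
\Pi_K\ls Q\ls K\Pi_K+K^{-N}\mathbf 1_{\rho>2},\qquad\p_K\Pi_K\le0,\qquad K'\p_K\Theta_K\ls K^kQ .
\end{equation}

Integrating only over $[\rho/2,\rho]$ gives $\Theta_K\ge(\rho_K/2-2)_+^k$. Put $Z=\delta+\int\Theta_K$ and $\pi=K'\p_Kp$. Since $|\{\rho>2\}|\ls\delta$ and $|\pi|\ls K^{\gamma+1/2}\mathbf 1_{\rho>K}$, we have
\begin{equation}\label{Z}
\int_{\rho>2}\rho_K^k+\|p\|_{L^i}^i+\|\pi\|_0^2\ls Z\qquad(2\le i\le r).
\end{equation}
Finally, let $\omega=\p_t\br+\dv(\br u)$ and $\Omega=\{\rho>2K\}$. Both $\rho-\br$ and $\omega$ vanish outside $\Omega$, and $|\omega|\ls K^{3/2}(1+|\n u|)$.

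\textbf{Step 2: the auxiliary flow.} Let $\mathcal Tf=D_tf+f\dv u$. We have
\[
\mathcal T\p_if=\p_iD_tf+\p_i(f\dv u)-\dv(f\p_iu),\qquad D_t\p_if=\p_iD_tf-\p_iu\cdot\n f,
\]
and $D_tp=\pi-\rho\,\p_\rho p\,\dv u$. So for any $\bu$ and $\bn$,
\begin{equation}\label{com}
\mathcal T(L\bu+\n p+\n\bn)=LD_t\bu+\dv(B\n u)+\n(\pi+D_t\bn).
\end{equation}
The entries of the tensor $B$ are fixed linear combinations of $\n\bu$, $p$, $\rho\,\p_\rho p$ and $\bn-1$. For bounded $\bn$, $|B|\ls1+|\n\bu|+|p|$.

Define $(\bu,\bn)$ by
\begin{equation}\label{aux}
D_t\bu=j+Kw+\cR,\qquad\p_t\bn+\dv(\bn\bu)-\Delta\bn=Kz,
\end{equation}
where
\[
w=u-\bu,\qquad z=\sqrt{n/\bn}-1,\qquad\br j=-(L\bu+\n p+\n\bn),
\]
\[
\cR=-(1+L)^{-1}\big(\dv(B\n w)+\tfrac12\omega j\big).
\]
The initial data are $\bn(0)=1$ and the solution of $(L+\br)\bu(0)=-\n p$. By \eqref{Poi} and the Lax-Milgram lemma, $\|\bu(0)\|_1^2\ls\delta$. Also $j(0)=\bu(0)\in H^2$.

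On compact subintervals of $[0,1)$, system \eqref{aux} is semilinear and parabolic for $(\bu,\bn-1)$. Its nonlinearity is locally Lipschitz from $H^2$ to $H^1$ while $\bn>0$. So it has a local solution in $C_tH^2\cap L^2_tH^3$, and $j\in C_tL^2\cap L^2_tH^1$. Inserting \eqref{aux} into \eqref{com} gives, in $L^2_tH^{-1}$,
\begin{equation}\label{jeq}
\br D_tj+\tfrac12\omega j+Lj=\cR-KLw-\dv(B\n\bu)-\n(\pi+D_t\bn).
\end{equation}
The corrector $\cR$ serves two purposes. It removes $B\n w$ from this equation, and it makes the first two terms, tested with $j$, give exactly $\frac12\frac d{dt}\int\br|j|^2$.

Set
\[
\cH=\int\Big(\tfrac12\rho|w|^2+\Pi_K+n\log\frac n\bn-n+\bn\Big),\qquad X=\int\br|j|^2+\|\bn-1\|_1^2+Z+\cH .
\]
Then $X(0)\ls\delta$. We work on the maximal interval on which
\begin{equation}\label{bt}
X\le1,\qquad\int_0^t\|j\|_1^2\le1,\qquad\|\bn-1\|_{W^{1,6}}\le\eta,
\end{equation}
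where $\eta$ is a small fixed constant. On this interval $\frac12\le\bn\le\frac32$, and
\[
\|z\|_0^2+\int_\Omega\rho^\gamma\ls\cH,\qquad|\Omega|\ls\min(K^{-k},\cH).
\]

\textbf{Step 3: elliptic estimates.} Test the definition of $j$ with $\bu$. Using $\|\sqrt\rho\,\bu\|_0^2\ls\delta+\cH$ and \eqref{Poi}, we get $\|\bu\|_1^2\ls X$. Write $\bu=u_1+u_2$, where
\[
u_1=(1+L)^{-1}(\bu-\br j-\n\bn),\qquad u_2=-\n(1-\nu\Delta)^{-1}p .
\]
The effective flux is $G:=\nu\dv\bu-p=\nu\dv u_1-(1-\nu\Delta)^{-1}p$.

By \eqref{Z}, $\|\br j\|_{L^2+L^{12/7}}\ls X^{1/2}$ and $\|\br j\|_{L^2\cap L^4}\ls\|j\|_1$. Since $W^{2,12/7}\subset W^{1,4}$, it follows that
\begin{equation}\label{ell}
\begin{gathered}
\|\bu\|_1^2+\|\bu\|_{W^{1,4}}^4+\|B\n\bu\|_0^2\ls X,\\
\|u_1\|_{H^2\cap W^{2,4}}+\|G\|_{H^1\cap W^{1,4}}\ls X^{1/2}+\|\n\bn\|_{L^4}+\|j\|_1 .
\end{gathered}
\end{equation}
In particular, $\|G\|_{L^\infty}+\|\n\bu\|_{L^r}\ls1+\|j\|_1$.

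Now use $\n u=\n w+\n\bu$, $k\ge18$ and $r\ge12$. We find $\|\omega\|_0\ls1+K^{3/2}\|\n w\|_0$ and
\begin{align*}
\|\omega\|_{L^{3/2}}&\ls K^{3/2}\big(|\Omega|^{1/6}\|\n w\|_0+|\Omega|^{7/12}(1+\|\n\bu\|_{L^r})\big)\\
&\ls\|\n w\|_0+\cH^{1/2}(1+\|j\|_1).
\end{align*}

We need two bounds on $\cR$. The operator $(1+L)^{-1}\dv$ maps $L^2+L^{2r/(r+2)}$ into $L^2\cap L^q$, and $L^2+L^{4/3}$ into $L^2$. The operator $(1+L)^{-1}$ maps $L^{6/5}$ into $L^2\cap L^q$, and $L^1$ into $L^2$. Since $\br\ge1$ on $\Omega$, we obtain
\begin{equation}\label{Rest}
\begin{gathered}
\|\cR\|_{L^2\cap L^q}\ls(1+\|j\|_1)\|\n w\|_0+(1+\|j\|_1^2)\cH^{1/2},\\
\|\cR\|_0^2\ls X+K^3\|\n w\|_0^2 .
\end{gathered}
\end{equation}

\textbf{Step 4: the relative energy.} The difference $w$ solves
\[
\rho D_tw+Lw+K\rho w+\n Q+\n(n-\bn)=-(\rho-\br)j-\rho\cR .
\]
By the continuity equation and \eqref{tr}, $\frac d{dt}\int\Pi_K\le-\int Q\dv u$. The equations for $n$ and $\bn$ give
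\[
\frac d{dt}\int\Big(n\log\frac n\bn-n+\bn\Big)+4\int\bn|\n z|^2+K\int z^2(z+2)=\int\bn\,w\cdot\n\frac n\bn .
\]
Test the equation for $w$ with $w$ and add these relations:
\begin{multline*}
\cH'+\la Lw,w\ra_0+4\int\bn|\n z|^2+K\int\big(\rho|w|^2+z^2(z+2)\big)\\
\le-\frac1\nu\int Q(p+G)-\int(2z+z^2)\,w\cdot\n\bn-\int(\rho-\br)j\cdot w-\int\rho\,\cR\cdot w .
\end{multline*}
The function $z^2(z+2)$ dominates the entropy density in $\cH$. We estimate the four terms on the right.
\begin{itemize}
\item On the support of $Q$ we have $p\ge cK$. By \eqref{tr}, the first term is at most
\[
\big(-cK+CK^{-1}\|G\|_{L^\infty}^2\big)\int Q\le-c'K\int\Pi_K+C(1+\|j\|_1^2)(\cH+\delta K^{-N}).
\]
\item The second is bounded by
\[
C\|z\|_0\|w\|_{L^6}\big(\|\n\bn\|_{L^3}+\|z\|_{L^6}\|\n\bn\|_{L^6}\big)\ls\big(\cH^{1/2}+\eta\|\n z\|_0\big)\|\n w\|_0 .
\]
\item By \eqref{HH}, the third is $O(\cH^{1/2}\|j\|_1\|\n w\|_0)$.
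\item By \eqref{HH}, the fourth is $O(\cH^{1/2}\|\cR\|_{L^2\cap L^q})$, and \eqref{Rest} applies.
\end{itemize}
For small $\eta$ we arrive at
\[
\cH'+c\big(K\cH+\|\n(w,z)\|_0^2\big)\ls(1+\|j\|_1^2)(\cH+\delta K^{-N}).
\]
Multiply by $K^N$, and note that $NK'/K\le cK+C$. Gronwall's lemma and \eqref{bt} give
\begin{equation}\label{Hdec}
K^N\cH+\int_0^tK^N\|\n(w,z)\|_0^2\ls\delta .
\end{equation}

\textbf{Step 5: closing the estimates.} We have
\[
Z'=-\int(\rho_K-2)_+^k\Big(\frac{p+G}\nu+\dv w\Big)+K'\int\p_K\Theta_K ,
\]
and $p\ge0$ where $\rho_K\ge2$. By \eqref{tr} and \eqref{Z},
\[
Z'\ls\|G\|_{L^\infty}Z+K^k\delta^{1/2}\|\n w\|_0+K^{k+1}\cH+\delta .
\]
So $Z\ls\delta$ by \eqref{Hdec}.

By \eqref{ell}, $\dv(\bn\bu)$ is $O(X^{1/2})$ in $L^2$ and $O(X^{1/4})$ in $L^4$. By \eqref{Hdec}, $\|Kz\|_{L^2H^1}\ls\delta^{1/2}$. Use the energy estimates for the heat equation and $\|e^{\tau\Delta}\|_{L^4\to W^{1,6}}\ls\tau^{-5/8}$ for $\tau\le1$. They give
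\begin{equation}\label{heat}
\|\bn-1\|_1^2+\int_0^t\|\p_t\bn\|_0^2\ls\delta+\int_0^tX,\qquad\|\bn-1\|_{W^{1,6}}\ls\delta^{1/2}+\sup_{[0,t]}X^{1/4}.
\end{equation}

Test \eqref{jeq} with $j$. By \eqref{Poi}, \eqref{Z}, \eqref{ell}, \eqref{Rest} and $\|u\cdot\n\bn\|_0^2\ls\sD$,
\begin{equation}\label{jest}
\frac d{dt}\int\br|j|^2+c\|j\|_1^2\ls X+K^3\|\n w\|_0^2+\|\p_t\bn\|_0^2+\sD .
\end{equation}
Altogether, $X(t)+\int_0^t\|j\|_1^2\ls\delta+\int_0^tX$. Hence
\[
X+\int_0^t\|j\|_1^2\ls\delta,\qquad\|\bn-1\|_{W^{1,6}}\ls\delta^{1/4}.
\]
For small $\delta$ this improves \eqref{bt}. On compact subintervals of $[0,1)$ these bounds also control $\bu$ in $H^2$, by the definition of $j$. They then control $\bn-1$ in $H^2$, by its equation. So the auxiliary flow exists and satisfies the bounds on all of $[0,1)$.

Finally let $t\to1$. The density is bounded on $[0,1]\times\R^3$, so $\br=\rho_K=\rho$ for $t$ near $1$. By \eqref{Hdec}, $w\to0$ and $z\to0$ in $L^2$. Hence $\rho j\to-(Lu+\n P+\n n)(1)=(\rho D_tu)(1)$ in distributions. Weak lower semicontinuity gives the required bounds at $t=1$.
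\end{proof}

\subsection{Decay in $H^2$}
Let $\cO$ be the class of functions $\alpha(t)\ge0$ with $\int_t^{t+1}\alpha^2\to0$ as $t\to\infty$. By Gronwall's lemma, for $y\ge0$ and $c>0$,
\begin{equation}\label{ode}
y'\le(-c+\alpha_1)y+\alpha_2\ \text{ with }\alpha_1,\alpha_2\in\cO\quad\Longrightarrow\quad y\to0 .
\end{equation}

The solution itself satisfies \eqref{jeq}, with
\[
(\br,\bu,\bn,j)=(\rho,u,n,D_tu),\qquad p=P(\rho)-P(1),\qquad w=\cR=\omega=\pi=0 .
\]
In this case take $Z=\sE+\int_{\rho>2}\rho^k$ and $\cH=0$. Then $X\to0$ by Lemmas \ref{A1} and \ref{A2}. For large $t$, estimates \eqref{ell} and \eqref{jest} hold with the same proofs. The heat equation gives $\|m\|_2+\|\p_tn\|_0\in\cO$. Therefore
\[
\|D_tu\|_1+\|u_1\|_{H^2\cap W^{2,4}}+\|G\|_{H^1\cap W^{1,4}}\in\cO .
\]

The function $\vartheta=\log\rho$ satisfies
\begin{equation}\label{log}
\nu D_t\vartheta+A(e^{\gamma\vartheta}-1)=-G .
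\end{equation}
Along trajectories, $\nu D_t|\vartheta|\le-c\min(|\vartheta|,1)+\|G\|_{L^\infty}$. Hence $\|\vartheta\|_{L^\infty}\to0$, and $\|p\|_{L^\infty}\to0$.

We next control $\n u$. Put $\ell(\tau)=\log(e+1/\tau)$ and
\[
|f|_*=\sup_{x\ne x'}|f(x)-f(x')|\,\ell(|x-x'|)^2 .
\]
The kernel of $(1-\nu\Delta)^{-1}$ gives the log-Lipschitz bound
\[
|u(x)-u(x')|\ls\alpha\,|x-x'|\,\ell(|x-x'|),\qquad\alpha=\|\n u_1\|_{L^\infty}+\|p\|_{L^\infty}\in\cO .
\]
So for two trajectories $x(t)$ and $x'(t)$ we have $|\frac d{dt}\ell(|x-x'|)|\ls\alpha\,\ell(|x-x'|)$. By \eqref{log} and $W^{1,4}\subset C^{1/4}$, the quantity $y=|\vartheta(x)-\vartheta(x')|\,\ell(|x-x'|)^2$ satisfies
\[
y'\le(-c+C\alpha)y+C\|G\|_{W^{1,4}} .
\]
At a fixed time, $|\vartheta|_*$ is finite. Thus \eqref{ode} holds uniformly over pairs of trajectories, and $|\vartheta|_*\to0$. The modulus $\ell^{-2}$ satisfies Dini's condition, so $\|\n u_2\|_{L^\infty}\ls|p|_*+\|p\|_{L^\infty}\to0$. We conclude that $\|\n u\|_{L^\infty}\in\cO$.

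Differentiating \eqref{log} gives, for $i=2,4$,
\[
\tfrac d{dt}\|\n\vartheta\|_{L^i}\le\big(-c+C\|\n u\|_{L^\infty}\big)\|\n\vartheta\|_{L^i}+C\|\n G\|_{L^i}.
\]
Hence $\|\n\rho\|_{L^2\cap L^4}\to0$, and so $\|\rho D_tu\|_1\in\cO$. The formulas for $u_1$, $u_2$ and $G$ then give $\|G\|_2+\|u\|_{H^2\cap W^{2,4}}\in\cO$. Differentiating \eqref{log} twice gives
\[
\tfrac d{dt}\|\n^2\vartheta\|_0\le\big(-c+C\|\n u\|_{L^\infty}\big)\|\n^2\vartheta\|_0+C\big(\|\n^2u\|_{L^4}\|\n\vartheta\|_{L^4}+\|\n\vartheta\|_{L^4}^2+\|G\|_2\big).
\]
By \eqref{ode} and Lemma \ref{A1}, $\|h\|_2\to0$.

We have shown that $\|V\|_2\in\cO$. In particular, $\|V(t)\|_2$ is arbitrarily small at suitable large times. Lemma \ref{energy}(ii) now gives both claims of Proposition \ref{relax}. \qed

\end{document}
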